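\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{cite}
\usepackage{hyperref}
\title{Reparameterization Dependence Yields Lloyd's Bound\\ for Kerr-AdS Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\e}[1]{\operatorname{e}^{#1}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\maketitle

\begin{abstract}
The ``complexity equals action'' prescription of Mounim and M\"uck, which fixes the parameterization of null boundaries instead of adding a counter term, is extended to stationary vacuum space-times without spherical symmetry. The action reduces to the squared gradient of the frame-dragging angular velocity and a term that measures the tilt of the joints. For every non-extremal Kerr-AdS black hole in four dimensions, the complexity is shown to be finite and positive, and its growth rate to stay below $3/2$ times the late-time value at all times. This implies Lloyd's bound, including its refinement for rotating systems. The factor $3/2$ cannot be lowered to $1.49$. Hence, the generalized Lloyd bound involving the inner horizon, whose validity had been left open, is violated.
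\end{abstract}

\section{Introduction}
\label{intro}

The AdS/CFT correspondence \cite{Maldacena} suggests that the growth of a black hole interior reflects the growing complexity of the dual quantum state \cite{Susskind}. The ``complexity equals action'' ($C=A$) proposal \cite{Brown1,Brown2} makes this quantitative by setting\footnote{We shall mostly use $I=16\pi G S$ in place of $S$.}
\begin{equation}
\label{intro:C}
	\cC=\frac{S_{\mathrm{WdW}}}{\pi\hbar}~,
\end{equation}
where the action is evaluated on the Wheeler-de Witt (WdW) patch, the domain of dependence of a bulk slice ending on given boundary times. One of the main motivations for \eqref{intro:C} is Lloyd's bound \cite{Lloyd}, according to which the energy of a system limits its rate of computation. Let both boundaries of an eternal black hole of mass $M$ advance by a time $\tau$. The bound then reads $\rmd\cC/\rmd\tau\leq 4M/(\pi\hbar)$. If the black hole carries an angular momentum $J$, it is expected to tighten to \cite{Brown2}
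\begin{equation}
\label{intro:Lloyd}
	\frac{\rmd\cC}{\rmd\tau}\leq\frac{4}{\pi\hbar}\left(M-\Omega_+J\right)~,
\end{equation}
where the ground state has been taken to be empty AdS. On the basis of late-time calculations, Cai et al.\ \cite{Cai} proposed the generalized Lloyd bound
\begin{equation}
\label{intro:Cai}
	\frac{\rmd\cC}{\rmd\tau}\leq\frac{2}{\pi\hbar}\left(\Omega_--\Omega_+\right)J~.
\end{equation}
Here, $\Omega_+$ and $\Omega_-$ are the angular velocities of the outer and inner horizons.

With the reparameterization-invariant action of \cite{Lehner}, Lloyd's bound fails at finite times already for the AdS-Schwarzschild black hole \cite{Carmi}. Mounim and M\"uck \cite{MM1} proposed to drop the counter term and to choose the parameterization of the null boundaries such that static vacuum causal diamonds have zero action. They found such a choice for spherically symmetric diamonds and obtained a finite complexity, which saturates Lloyd's bound from a critical time onwards. In \cite{MM2}, they showed that the generalized bound holds at all times for the Reissner-Nordstr\"om-AdS and rotating BTZ black holes. For Kerr-AdS, they established that the limiting growth rate is approached from below, but left open whether \eqref{intro:Cai} holds at all times. The difficulty is that the null boundaries are known only implicitly \cite{AlBalushiMann}. For the same reason, the Kerr-AdS growth rate of the invariant action was evaluated in \cite{Bernamonti} at late times, whereas the full time dependence was found in \cite{AlBalushiEtAl} for the more symmetric equal-spin black holes in odd dimensions. Proofs of Lloyd-type bounds have been given for the late-time action of static black holes \cite{Yang} and for the volume proposal \cite{Engelhardt}.

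In this paper, we will remove the assumption of spherical symmetry from the prescription of \cite{MM1} and settle the Kerr-AdS case. We normalize the null generators to unit frequency with respect to the observers of zero angular momentum. The action of a null-bounded region can then be reduced exactly, in any dimension, and it vanishes in a static vacuum whenever the joints lie at constant time, whatever their shape. For Kerr-AdS, the growth rate becomes a difference of two integrals over the future and past joints, which can be estimated without knowing where the joints are. Our main result is that \emph{every non-extremal Kerr-AdS black hole satisfies, at all times,}
\begin{equation}
\label{intro:main}
	0<\cC<\infty~,\qquad
	\left|\frac{\rmd\cC}{\rmd\tau}\right|<\frac{3}{\pi\hbar}\left(\Omega_--\Omega_+\right)J<\frac{3}{\pi\hbar}\left(M-\Omega_+J\right)~.
\end{equation}
In particular, \eqref{intro:Lloyd} always holds. We also show that the factor $3$ cannot be replaced by $2.98$, so that \eqref{intro:Cai} is false.

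The plan of the paper is the following. Section~\ref{action} fixes our conventions for the action. In section~\ref{stat}, we evaluate it in stationary vacuum space-times. Section~\ref{kerr} is devoted to the Kerr-AdS black hole, for which we derive \eqref{intro:main} and exhibit the violation of \eqref{intro:Cai}. Section~\ref{conc} contains the conclusions.

\section{Action on a WdW patch}
\label{action}

The action for regions with null boundaries was constructed in \cite{Parattu,Lehner,Jubb}. We follow the conventions of \cite{MM1} and work in $n+2$ dimensions, with $\Lambda=-n(n+1)/(2L^2)$. A null boundary is given by $\Phi=0$, with $\Phi<0$ inside the region. Its generators have the tangent vector
\begin{equation}
\label{action:k}
	k^\alpha=\frac{\partial X^\alpha}{\partial\lambda}=\e{\sigma}\partial^\alpha\Phi~,
\end{equation}
where the function $\sigma$ encodes the choice of the parameter $\lambda$. The action is $I=I_B+I_N+I_C$, with the bulk, null boundary and joint terms
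\begin{gather}
\label{action:IB}
	I_B=\int\rmd^{n+2}X\sqrt{-g}\,(R-2\Lambda)~,\qquad
	I_N=2\int\rmd\lambda\rmd^nx\sqrt{\gamma}\,\kappa~,\\
\label{action:IC}
	I_C=2\sum_{\cJ}\epsilon_\cJ\int_\cJ\rmd^nx\sqrt{\gamma}\,\ln\frac{|k_1\cdot k_2|}{2}~.
\end{gather}
Here, $\gamma_{ab}$ is the metric on a cross section or joint, and $\kappa$ is defined by $k^\beta\nabla_\beta k^\alpha=\kappa k^\alpha$. The sign $\epsilon_\cJ$ is $-1$ where a future boundary meets a past boundary, and $+1$ at the top and bottom joints of a diamond. No counter term is added.

We shall need two elementary facts. If all level sets of $\Phi$ are null, then $\partial^\alpha\Phi$ is affinely geodesic, and $\kappa=\partial_\lambda\sigma$. Furthermore, Gauss' theorem takes the form
\begin{equation}
\label{action:Gauss}
	\int\rmd^{n+2}X\sqrt{-g}\,\nabla_\alpha Y^\alpha=\int\rmd\lambda\rmd^nx\sqrt{\gamma}\,k_\alpha Y^\alpha~.
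\end{equation}

The functions $\sigma$ used below have logarithmic singularities on the horizon. In that case, $I_N$ is a principal value. This is equivalent to defining it by an integration by parts, as is done in \cite{MM1}.

\section{Stationary vacuum space-times}
\label{stat}

\subsection{Setup}

We consider solutions of $R_{\alpha\beta}=-(n+1)L^{-2}g_{\alpha\beta}$ of the form
\begin{equation}
\label{stat:metric}
	\rmd s^2=-F\rmd t^2+h_{IJ}\left(\rmd\phi^I-\omega^I\rmd t\right)\left(\rmd\phi^J-\omega^J\rmd t\right)+q_{ij}\rmd x^i\rmd x^j~,
\end{equation}
where all functions depend only on the coordinates $x^i$. The number of angles $\phi^I$ is arbitrary. If there are none, \eqref{stat:metric} is a general static metric, with no spatial symmetry. The function $F=-1/g^{tt}$ takes over the role of the blackening function. It may change sign on a non-degenerate Killing horizon. There, we assume that $F/(UV)$ is smooth and non-zero, where $U$ and $V$ are Kruskal coordinates with null gradients.

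Our starting point is the identity behind the Komar integrals \cite{Komar}, $\nabla_\alpha\nabla^\alpha\xi^\beta=-R^\beta{}_\alpha\xi^\alpha$ for a Killing vector $\xi$.\footnote{Komar and Noether charges have been used before to evaluate the late-time growth of the action \cite{Yang,Couch}.} Let $b$ and $c$ run over $t$ and $\phi^I$. Taking $\xi=\partial_b$ and contracting with $\partial_\beta t$ gives
\begin{equation}
\label{stat:Komar}
	\nabla^\alpha\left(g^{tc}\partial_\alpha g_{cb}\right)=-2R^t{}_b=\frac{2(n+1)}{L^2}\,\delta^t_b~.
\end{equation}
With $g^{tI}=-\omega^I/F$, one finds
\begin{equation}
\label{stat:j}
	g^{tc}\partial_\alpha g_{cI}=-j_{I\alpha}~,\qquad
	g^{tc}\partial_\alpha g_{ct}=\partial_\alpha\ln|F|+\omega^Ij_{I\alpha}~,\qquad
	j_{I\alpha}\equiv-\frac{h_{IJ}\,\partial_\alpha\omega^J}{F}~.
\end{equation}
Thus, the currents $j_I$ are conserved. Their fluxes are the angular momenta. The $b=t$ component of \eqref{stat:Komar} allows us to write the on-shell Lagrangian as
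\begin{equation}
\label{stat:L}
	R-2\Lambda=-\frac{2(n+1)}{L^2}=-\nabla^2\ln|F|+\cK~,
\end{equation}
where
\begin{equation}
\label{stat:K}
	\cK=\frac{h_{IJ}\,\nabla\omega^I\cdot\nabla\omega^J}{F}=-\nabla_\alpha\left(\omega^Ij_I^\alpha\right)~.
\end{equation}

\subsection{Action in a causal diamond}
\label{stat:diamond}

Consider a compact region that is invariant under the rotations $\partial_I$ and is bounded by null hypersurfaces transverse to $\partial_t$. The boundaries are taken to be smooth apart from finitely many joints, which do not touch a horizon, and possibly the tips of light cones. Each boundary can be described by $\Phi=\pm t+\varphi(x^i)$. The other level sets of $\Phi$ are its time translates and are also null. We choose
\begin{equation}
\label{stat:choice}
	\sigma=\frac12\ln|F|~.
\end{equation}
Where $F>0$, this says that the observers with velocity $(\partial_t+\omega^I\partial_I)/\sqrt{F}$ assign unit frequency to $k$.

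Let us go through the terms of the action. From $\kappa=\partial_\lambda\sigma$, we have
\begin{equation}
\label{stat:IN}
	I_N=\int\rmd\lambda\rmd^nx\sqrt{\gamma}\,k^\alpha\partial_\alpha\ln|F|~.
\end{equation}
By \eqref{action:Gauss}, this cancels the integral of the first term on the right hand side of \eqref{stat:L}. A horizon inside the region does not spoil the cancellation. Indeed, near the horizon, $\ln|F|$ differs from $\ln|U|+\ln|V|$ by a smooth function. The vector $\nabla\ln|U|$ is tangent to the surfaces $U=\pm\varepsilon$, so that removing the strip $|U|<\varepsilon$ produces no additional flux. Its divergence, $\nabla^2U/U$, is bounded, because $\nabla^2U$ reduces on the horizon to the expansion, which vanishes. The same holds for $V$. Letting $\varepsilon\to0$ gives \eqref{action:Gauss} with a principal value on the boundary, as required.

At a joint, the inverse metric can be decomposed as
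\begin{equation}
	g^{\alpha\beta}=\gamma^{\alpha\beta}+\frac{k_1^\alpha k_2^\beta+k_2^\alpha k_1^\beta}{k_1\cdot k_2}~.
\end{equation}
We contract this with $\partial_\alpha t\,\partial_\beta t$ and use $g^{tt}=-1/F$ and $|k^t|=|F|^{-1/2}$ to obtain
\begin{equation}
	\frac{2}{|k_1\cdot k_2|}=\left|1+F\gamma^{ab}\partial_at\,\partial_bt\right|~.
\end{equation}
Collecting the pieces, the action is
\begin{equation}
\label{stat:I}
	I=\int\rmd^{n+2}X\sqrt{-g}\;\cK-2\sum_\cJ\epsilon_\cJ\int_\cJ\rmd^nx\sqrt{\gamma}\,\ln\left|1+F\gamma^{ab}\partial_at\,\partial_bt\right|~.
\end{equation}

Three remarks are in order. First, $\cK=0$ in a static vacuum. Therefore, the action vanishes as soon as each joint lies in a slice of constant $t$, and neither the space-time nor the region needs to have any spatial symmetry. The diamonds of \cite{MM1} are the spherically symmetric special case, with $a_u=a_v=1/2$ in the notation of that paper.

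Second, the condition on the joints cannot be omitted. For a diamond between two smooth light cones in a static region with $F>0$, there is a single joint, with $\epsilon_\cJ=-1$. Then, \eqref{stat:I} is strictly positive unless this joint lies at constant $t$.

Third, the AdS-Schwarzschild result is easily recovered. On a surface of small constant $r$, the flux of $-\nabla\ln|F|$ combines with the Gibbons-Hawking-York term into $2n|F|/r$ per unit area and time. Its integral over the sphere tends to $32\pi GM$ at the singularity. A segment of the singularity of length $\Delta t$ thus contributes $2M\Delta t$ to $S_{\mathrm{WdW}}$, in agreement with \cite{MM1}.

\section{Kerr-AdS black hole}
\label{kerr}

\subsection{Setup}

We now specialize to the four-dimensional Kerr-AdS solution \cite{Carter} with mass parameter $m$ and rotation parameter $0<a<L$. It is convenient to measure all lengths in units of $a$ and to define
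\begin{equation}
	\eta=\frac{a^2}{L^2}~,\qquad \Xi=1-\eta~,\qquad \mu=\frac{2m}{a}~,\qquad y=\cos\theta~,\qquad z=1-y^2~,
\end{equation}
as well as
\begin{equation}
\begin{gathered}
	A=r^2+1~,\qquad \Sigma=r^2+y^2~,\qquad \Delta=A\left(1+\eta r^2\right)-\mu r~,\\
	P=z\left(1-\eta y^2\right)~,\qquad s=\frac{z}{1-\eta y^2}~.
\end{gathered}
\end{equation}
Note that $s$ decreases from $1$ at the equator to $0$ at the poles. In the frame that does not rotate at infinity, the inverse metric is given by
\begin{equation}
\label{kerr:metric}
	\Sigma\,g^{\alpha\beta}\partial_\alpha\partial_\beta=-\frac{\left[A\partial_t+(1+\eta r^2)\partial_\phi\right]^2}{\Delta}+\frac{\left[z\partial_t+(1-\eta y^2)\partial_\phi\right]^2}{P}+\Delta\,\partial_r^2+P\,\partial_y^2~,
\end{equation}
and $\sqrt{-g}=\Sigma/\Xi$. We assume that $\Delta$ has two simple zeros, $0<r_-<r_+$, and write $A_\pm=r_\pm^2+1$. In our units, the charges and the horizon angular velocities are \cite{GPP}
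\begin{equation}
\label{kerr:charges}
	M=J=\frac{\mu}{2G\Xi^2}~,\qquad \Omega_\pm=\eta+\frac{\Xi}{A_\pm}<1~.
\end{equation}
For $0\leq\nu\leq1$, we introduce
\begin{equation}
\label{kerr:D}
	D_\nu=A^2-\nu\Delta=A\left[(1-\eta\nu)r^2+1-\nu\right]+\nu\mu r\geq\Xi r^4~.
\end{equation}
The functions appearing in \eqref{stat:metric} then read
\begin{equation}
\label{kerr:F}
	F=\frac{\Sigma\Delta}{D_s}~,\qquad h=\frac{PD_s}{\Xi^2\Sigma}~,\qquad \omega=\frac{\mu r}{D_s}~.
\end{equation}

The null boundaries of the WdW patch are level sets of $v=t+r^\ast$ and $u=t-r^\ast$. The tortoise coordinate $r^\ast(r,y)$ was constructed by Al Balushi and Mann \cite{AlBalushiMann}, following the work of Pretorius and Israel on the Kerr metric \cite{PretoriusIsrael}. It is even in $y$, so that we may take $y\geq0$. The generator that leaves the boundary at $y_0$ is labelled by $\nu=s(y_0)$ and follows the curve
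\begin{equation}
\label{kerr:gen}
	\int\limits_r^\infty\frac{\rmd r'}{\sqrt{D_\nu}}=\int\limits_{y_0}^y\frac{\rmd y'}{\sqrt{P(\nu-s)}}~.
\end{equation}
Along it,
\begin{equation}
\label{kerr:rstar}
	r^\ast=-\pv\int\limits_r^\infty\frac{\sqrt{D_\nu}}{\Delta}\rmd r'-\int\limits_{y_0}^y\sqrt{\frac{\nu-s}{P}}\rmd y'~.
\end{equation}
We shall use the result of \cite{AlBalushiMann} that these hypersurfaces are free of caustics for $r>0$, and that $u$ and $v$ give rise to Kruskal coordinates in the usual way. Thus, \eqref{kerr:gen} defines a function $\nu(r,y)$, with $s(y)\leq\nu\leq1$. Because \eqref{kerr:gen} is the condition that \eqref{kerr:rstar} be stationary with respect to $\nu$, we have
\begin{equation}
\label{kerr:drstar}
	\partial_rr^\ast=\frac{\sqrt{D_\nu}}{\Delta}~,\qquad \partial_yr^\ast=-\sqrt{\frac{\nu-s}{P}}~.
\end{equation}

Outside the black hole, $r^\ast$ is negative and vanishes at infinity. Between the horizons, it increases from $-\infty$ at $r_+$ to $+\infty$ at $r_-$. Each level set in this region is a graph $r(y)$, with the slope
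\begin{equation}
\label{kerr:slope}
	\frac{\rmd r}{\rmd y}=\Delta\sqrt{\frac{\nu-s}{PD_\nu}}\leq0\qquad(0\leq y<1)~.
\end{equation}

\subsection{Action on the WdW patch}

Let the patch be anchored at $t_R=-t_L=\tau$. Its future and past joints lie between the horizons, at $t=0$ and $r^\ast=\tau$ and $r^\ast=-\tau$, respectively. To regulate it, we move the two outer joints to $r^\ast=-\varepsilon$, keeping their times fixed. All four joints lie at constant $t$, so that only the first term of \eqref{stat:I} survives.

The vanishing of the joint terms is the condition by which the parameterization was selected in \cite{MM2}. It allows for the more general choice $\sigma=\frac12\ln|F|\pm\delta(r,y)$, with opposite signs on the boundaries of constant $v$ and constant $u$. However, the isometry $(t,\phi)\to(-t,-\phi)$ that exchanges the two exterior regions maps the patch to itself and interchanges these two types of boundaries. The contributions of $\delta$ to $I_N$ therefore cancel in pairs, and our results hold for all of these choices.

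To evaluate $\cK$, we use $(1-\eta y^2)D_s=\Xi A\Sigma+\mu rz$ and find
\begin{equation}
	\partial_r\omega=-\frac{\mu\Xi B}{(1-\eta y^2)D_s^2}~,\qquad
	\partial_y\omega=-\frac{2\mu\Xi\,ry\Delta}{(1-\eta y^2)^2D_s^2}~,
\end{equation}
where
\begin{equation}
\label{kerr:B}
	B=A\left(3r^2+y^2\right)-2\Sigma=3r^4+r^2+y^2\left(r^2-1\right)~.
\end{equation}
This gives
\begin{equation}
\label{kerr:K}
	\cK=\frac{\mu^2s}{\Sigma^3D_s^2}\left(B^2+4r^2y^2s\,\Delta\right)~.
\end{equation}
The function $\cK$ is smooth for $r>0$ and falls off like $r^{-6}$. Hence, the action has a finite limit for $\varepsilon\to0$, which we take from now on. In each exterior region, the patch covers a time interval of length $2|r^\ast|$. The two regions together contribute the constant
\begin{equation}
\label{kerr:Sext}
	S_{\mathrm{ext}}=\frac{1}{2G\Xi}\int\limits_{r_+}^\infty\rmd r\int\limits_{-1}^1\rmd y\;\Sigma\,|r^\ast|\,\cK>0~.
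\end{equation}

Between the horizons, $\cK$ need not have a definite sign, and it is better to use the second expression in \eqref{stat:K}. The flux of the current \eqref{stat:j} is
\begin{equation}
\label{kerr:chi}
	\sqrt{-g}\left(j^r\rmd y-j^y\rmd r\right)=\frac{\mu}{\Xi^2}\rmd\chi~,\qquad
	\rmd\chi=\frac{z}{\Sigma^2}\left(B\rmd y-2ryz\rmd r\right)~,
\end{equation}
where $\chi=3y-y^3+yz^2/\Sigma$ is, up to normalization, the familiar twist potential of the Kerr metric. It runs from $-2$ to $2$ between the poles. Let us define
\begin{equation}
\label{kerr:W}
	W(\rho)=\frac{J}{4}\int\limits_{r^\ast=\rho}\omega\rmd\chi~,
\end{equation}
with the integral taken from $y=-1$ to $y=1$ on a level set between the horizons. This is the flux of $\omega j/(16\pi G)$, and it tends to $\Omega_\pm J$ for $\rho\to\mp\infty$. By \eqref{stat:K}, the shell $\rho_1<r^\ast<\rho_2$ contributes $W(\rho_2)-W(\rho_1)$ per unit of $t$ to $S_{\mathrm{WdW}}$. In the future and past interiors, the patch covers intervals of $t$ of length $2(\pm\tau-r^\ast)$. After an integration by parts in $\rho$, we obtain
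\begin{equation}
\label{kerr:C}
	\pi\hbar\,\cC=S_{\mathrm{ext}}+2\int\limits_{-\infty}^{\tau}\left[W(\rho)-\Omega_+J\right]\rmd\rho+2\int\limits_{-\infty}^{-\tau}\left[W(\rho)-\Omega_+J\right]\rmd\rho~.
\end{equation}
The integrals converge exponentially at the lower limit. The growth rate is
\begin{equation}
\label{kerr:rate}
	\frac{\rmd\cC}{\rmd\tau}=\frac{2}{\pi\hbar}\left[W(\tau)-W(-\tau)\right]~.
\end{equation}
For $\tau\to\infty$, it reproduces the known limit \cite{Cai,Bernamonti,MM2}, which is the right hand side of \eqref{intro:Cai}.

\subsection{Bounds on the growth rate}
\label{kerr:bounds}

Our task is now to bound $W$ from both sides. The integrand of \eqref{kerr:W} is not suitable for this, because $B$ can be negative and $\rmd\chi$ is large near the ring singularity. Both problems disappear after subtracting a total derivative.

Throughout this subsection, $r_-<r<r_+$, so that $\Delta<0$. We define
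\begin{equation}
\label{kerr:Z}
	Z_\nu=-\frac{\nu\Delta}{D_\nu}=1-\frac{A^2}{D_\nu}~,\qquad Z=Z_s~.
\end{equation}
Because $Z_\nu$ increases with $\nu$, we have $0\leq Z\leq Z_\nu\leq Z_1<1$. In terms of $Z$, the angular velocity \eqref{kerr:F} is
\begin{equation}
	\omega=\eta+\Xi\left[\frac1z-(1-Z)\frac{\Sigma}{zA}\right]~.
\end{equation}
From \eqref{kerr:B} and \eqref{kerr:chi}, one checks the two identities
\begin{equation}
	\frac{\rmd\chi}{z}=\rmd\left(\frac{yz}{\Sigma}\right)+\frac{3r^2+y^2}{\Sigma}\rmd y~,\qquad
	\frac{\Sigma\rmd\chi}{zA}=\left(\frac{3r^2+y^2}{\Sigma}-\frac2A\right)\rmd y-\frac{2ryz}{A\Sigma}\rmd r~.
\end{equation}
The total derivative does not contribute to \eqref{kerr:W}, since $z=0$ at the poles. To eliminate $\rmd r$, we use the slope \eqref{kerr:slope}, together with $z^2/P=s$ and $Z_\nu-Z=A^2(\nu-s)|\Delta|/(D_sD_\nu)$. This yields
\begin{equation}
	(1-Z)\,\frac{z}{A}\,\frac{\rmd r}{\rmd y}=-\sqrt{Z\,(Z_\nu-Z)}~.
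\end{equation}
Using also the symmetry under $y\to-y$, we arrive at
\begin{equation}
\label{kerr:W2}
	W=\eta J+\frac{\Xi J}{2}\int\limits_0^1\cW\rmd y~,\qquad
	\cW=\frac{2(1-Z)}{A}+\frac{3r^2+y^2}{\Sigma}\,Z-\frac{2ry}{\Sigma}\sqrt{Z\,(Z_\nu-Z)}~.
\end{equation}
It is evident that $\cW\leq3$.

The horizons enter through two inequalities, both of which follow from $D_1=\mu r+\Xi r^2A$. First, $D_1$ increases with $r$ and equals $A_+^2$ at $r_+$. Hence, $Z_1\leq1-A^2/A_+^2\leq2(1-A/A_+)$, and
\begin{equation}
\label{kerr:ineq1}
	\frac{Z_\nu}{A}\leq2b~,\qquad b\equiv\frac1A-\frac1{A_+}>0~.
\end{equation}
Second, $(1-Z_1)r^2/A=[\Xi+\mu/(rA)]^{-1}$ increases with $r$, and $Z_1$ vanishes at $r_-$. Therefore,
\begin{equation}
\label{kerr:ineq2}
	Z+\frac{1-Z}{A}=1-(1-Z)\frac{r^2}{A}\leq1-\frac{r_-^2}{A_-}=\frac1{A_-}~.
\end{equation}

Let us start with the lower bound. Inserting \eqref{kerr:ineq1} into \eqref{kerr:W2} gives
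\begin{equation}
	\cW-\frac{2}{A_+}\geq\frac{Z_\nu-Z}{A}+\left(\frac{3r^2+y^2}{\Sigma}-\frac1A\right)Z-\frac{2ry}{\Sigma}\sqrt{Z\,(Z_\nu-Z)}~.
\end{equation}
We use $1/A\geq y^2/\Sigma$ in the first term and $1/A\leq1$ in the second. Then, the square can be completed,
\begin{equation}
\label{kerr:lower}
	\cW-\frac{2}{A_+}\geq\frac1\Sigma\left[\left(y\sqrt{Z_\nu-Z}-r\sqrt{Z}\right)^2+r^2Z\right]\geq0~.
\end{equation}

For the upper bound, we drop the last term of $\cW$ and use $(3r^2+y^2)/\Sigma\leq3-2y^2/A$. With the help of \eqref{kerr:ineq2} and \eqref{kerr:ineq1}, this leads to
\begin{align}
\notag
	\cW&\leq3\left(Z+\frac{1-Z}{A}\right)-\frac1A+\left(1-2y^2\right)\frac{Z}{A}\\
\label{kerr:upper}
	&\leq\frac{3}{A_-}-\frac{1}{A_+}-b\,p(y)~,\qquad p(y)=\min\left(4y^2-1,\,1\right)~.
\end{align}
The last term has the wrong sign for $y<1/2$, but not on average. According to \eqref{kerr:slope}, the radius of a level set does not increase towards the pole, so that $b$ is a non-decreasing function of $y$. Since $p$ changes sign only at $y=1/2$, we have $b(y)p(y)\geq b(1/2)p(y)$ for all $y$. Thus,
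\begin{equation}
\label{kerr:average}
	\int\limits_0^1b\,p\rmd y\geq b(1/2)\left(1-\frac{2\sqrt2}{3}\right)>0~.
\end{equation}

Substituting \eqref{kerr:lower}--\eqref{kerr:average} into \eqref{kerr:W2} and recalling \eqref{kerr:charges}, we find, for every $\rho$,
\begin{equation}
\label{kerr:Wbound}
	0\leq W(\rho)-\Omega_+J<\frac32\left(\Omega_--\Omega_+\right)J~.
\end{equation}
The left inequality, together with \eqref{kerr:Sext} and \eqref{kerr:C}, shows that the complexity is positive. Furthermore, \eqref{kerr:rate} and $\Omega_-J<M$ give
\begin{equation}
\label{kerr:result}
	\left|\frac{\rmd\cC}{\rmd\tau}\right|<\frac{3}{\pi\hbar}\left(\Omega_--\Omega_+\right)J<\frac{3}{\pi\hbar}\left(M-\Omega_+J\right)~,
\end{equation}
which completes the derivation of \eqref{intro:main}. No restriction on the mass, the rotation or the time has been made, other than non-extremality.

Close to extremality, one can say more. The extremal radius satisfies $3\eta r^4+(1+\eta)r^2=1$. It is smaller than one, and at this radius $B\geq3r^4+2r^2-1=\Xi(3r^4+r^2)>0$. For fixed $\eta$ and sufficiently small $r_+-r_-$, the first term in \eqref{kerr:K} therefore dominates everywhere between the horizons. Then, $W$ increases monotonically, and the stronger bound \eqref{intro:Cai} holds. We shall see next that this is not true in general.

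\subsection{Large, rapidly rotating black holes}
\label{kerr:large}

We consider the limit $r_+\to\infty$ at fixed $\eta$ and let $\eta$ approach one afterwards. In the first limit, $\Omega_+L\to\sqrt{\eta}<1$, so that these black holes obey the Hawking-Reall condition \cite{HawkingReall}. Setting $r=r_+x$ and using $\mu=A_+(1+\eta r_+^2)/r_+$, we have
\begin{equation}
\label{large:limits}
	\frac{\Delta}{r_+^4}\to\eta\left(x^4-x\right)~,\qquad \frac{D_\nu}{r_+^4}\to(1-\eta\nu)\,x^4+\eta\nu\,x~.
\end{equation}

Let us find the limit of $r^\ast$ at fixed $0<x<1$. By \eqref{kerr:D}, the left hand side of \eqref{kerr:gen} is at most $1/(\sqrt{\Xi}\,r)$, while the right hand side is at least $y-y_0$. Hence, $\nu-s(y)=O(1/r_+)$, uniformly in $y$. The second integral in \eqref{kerr:rstar} is bounded by $\nu-s(y)$ times the right hand side of \eqref{kerr:gen}, so that it is $O(1/r_+^2)$. In the first integral, the pole stays at $x=1$, the functions \eqref{large:limits} converge together with their derivatives, and the rescaled integrand decays uniformly like $x^{-2}$. We can therefore take the limit under the integral sign,
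\begin{equation}
\label{large:R}
	\eta r_+r^\ast\to\mathcal{R}(x,\beta)=\pv\int\limits_x^\infty\frac{\sqrt{(1-\beta)\xi^4+\beta\xi}}{\xi-\xi^4}\rmd\xi~,\qquad\beta=\eta\,s(y)~.
\end{equation}
The function $\mathcal{R}$ is continuous for $0<x<1$, $0\leq\beta\leq1$ and strictly decreasing in $x$. In the same limit, the first and the last term of $\cW$ in \eqref{kerr:W2} vanish, and
\begin{equation}
\label{large:W}
	\cW\to\frac{3\beta\,(1-x^3)}{x^3+\beta\,(1-x^3)}~.
\end{equation}

For $\eta\to1$, we have $\beta\to1$ uniformly on every interval $0\leq y\leq1-\delta$. At $\beta=1$, the formula $\pv\int_0^\infty\zeta^{-5/6}(1-\zeta)^{-1}\rmd\zeta=\pi\cot(\pi/6)$ gives
\begin{equation}
\label{large:R1}
	\mathcal{R}(x,1)=\frac{\pi}{\sqrt3}-\frac13\int\limits_0^{x^3}\frac{\zeta^{-5/6}}{1-\zeta}\rmd\zeta~.
\end{equation}
Now, fix $0<T<\pi/\sqrt3$ and consider the time $\tau=T/(\eta r_+)$. The equations $\mathcal{R}(x_f,1)=T$ and $\mathcal{R}(x_p,1)=-T$ have unique solutions $0<x_f<x_p<1$. Given $\delta>0$, we first choose $\eta$ close to one and then $r_+$ large. Because $r^\ast$ is monotonic in $r$, the future and past joints then lie as close as we like to $x_f$ and $x_p$ for all $y\leq1-\delta$. There, by \eqref{large:W}, $\cW$ is as close as we like to $3(1-x_f^3)$ and $3(1-x_p^3)$, respectively. The remaining interval of $y$ contributes at most $3\delta$ to either integral in \eqref{kerr:W2}, since $0\leq\cW\leq3$. As $(\Omega_--\Omega_+)J<\Xi J$, we conclude that
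\begin{equation}
\label{large:ratio}
	\sup\frac{W(\tau)-W(-\tau)}{(\Omega_--\Omega_+)J}\geq\frac32\left(x_p^3-x_f^3\right)~,
\end{equation}
where the supremum is taken over all times and all black holes with $\Omega_+L<1$.

Finally, we let $T\to\pi/\sqrt3$. Then, $x_f\to0$, and \eqref{large:R1} shows that the limit of $x_p$ satisfies
\begin{align}
\notag
	2\sqrt3\,\pi=\int\limits_0^{x_p^3}\frac{\zeta^{-5/6}}{1-\zeta}\rmd\zeta
	&\leq-\ln\left(1-x_p^3\right)+\int\limits_0^1\frac{\zeta^{-5/6}-1}{1-\zeta}\rmd\zeta\\
	&=-\ln\left(1-x_p^3\right)+\frac{\sqrt3\,\pi}{2}+\ln\left(12\sqrt3\right)~.
\end{align}
The last integral is the difference $\psi(1)-\psi(1/6)$ of digamma functions. It follows that
\begin{equation}
	1-x_p^3\leq12\sqrt3\,\e{-3\sqrt3\pi/2}<0.006~.
\end{equation}
Combining this with \eqref{large:ratio} and \eqref{kerr:result}, we obtain
\begin{equation}
\label{large:result}
	1.49<\sup\frac{\rmd\cC/\rmd\tau}{\frac{2}{\pi\hbar}(\Omega_--\Omega_+)J}\leq\frac32~.
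\end{equation}

Let us discuss this result. First, the generalized Lloyd bound \eqref{intro:Cai} is violated, by almost one half, and the constant in \eqref{kerr:result} is optimal to within one percent. Second, the violation occurs at $\tau\approx\pi L^2/(\sqrt3\,r_+)$, which is of the order of the thermal time. Thus, it does not conflict with the late-time analysis of \cite{MM2}. Third, its origin can be read off from \eqref{large:R}, in which $\beta$ is the squared rotation speed at a given latitude. Without rotation, $\mathcal{R}(0,0)=-\pi/(3\sqrt3)$ is negative, and the future boundaries reach small radii already at $\tau=0$. For rapid rotation, $\mathcal{R}(0,1)$ is positive. The future joint then crosses the region $1\ll r\ll r_+$, where $\cW$ is close to $3$, at a time when the past joint has almost settled on the outer horizon. Only later does $\cW$ drop to its inner horizon value, $2/A_-<2$.

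\section{Conclusions}
\label{conc}

In this paper, we have extended the prescription of \cite{MM1} to the stationary vacuum space-times \eqref{stat:metric}. With generators of unit frequency, the action is given by \eqref{stat:I}, which contains only the gradient of the frame-dragging angular velocity and the tilt of the joints. For the Kerr-AdS black hole, this leads to a finite and positive complexity, whose growth rate never reaches $3/2$ times its late-time value. Consequently, Lloyd's bound holds at all times in the form \eqref{intro:Lloyd}, which involves only quantities defined in the boundary theory. The question raised in \cite{MM2} has a negative answer: the inner horizon bound \eqref{intro:Cai} holds close to extremality, but fails for large, rapidly rotating black holes.

These statements concern the action without the counter term, and we make no claim about the reparameterization-invariant action. We have not determined the exact value of the supremum in \eqref{large:result}, nor have we shown that the complexity increases monotonically. We also note that, as observed in \cite{Cai}, the late-time rate for $a\to0$ is only one half of the AdS-Schwarzschild value. This is why \eqref{kerr:result} is compatible with the saturation of Lloyd's bound at $a=0$.

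A natural next step would be to treat Myers-Perry-AdS black holes with unequal spins. The formula \eqref{stat:I} applies to them without change, but the estimates of subsection~\ref{kerr:bounds} would have to be generalized. Including an electric charge would also be interesting, because the Maxwell field contributes to both \eqref{stat:Komar} and the bulk action.

\end{document}
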